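\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ex}{\mathrm e}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\,{}^t}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

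\title[Extensions of Appell's $F_4$]{Monodromy for all parameters and twisted period relations for extensions of Appell's $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appell's system $\cF_4$ is the case $p=m=2$ of two families of systems of rank $p^m$ in $m$ variables. One belongs to the Jack hypergeometric series ${}_pF_{p-1}$, which includes the functions of matrix argument. The other is $\cF_C^{p,m}$, which includes Lauricella's $\cF_C$. For the first family we determine the monodromy representation at every complex parameter, reducible cases included. We find the exact condition for irreducibility, and prove twisted period relations that are nondegenerate at every parameter. For the second family we evaluate in closed form the twisted period relations between all contiguous series solutions.
\end{abstract}
\maketitle

\section{Introduction}
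The Jack hypergeometric series \cite{Ma} in $x=(x_1,\dots,x_m)$ is
\begin{equation}\label{eq:series}
{}_pF_{p-1}(u;v;x)=\sum_\kappa
\frac{[u_1]_\kappa\cdots[u_p]_\kappa}{[v_1]_\kappa\cdots[v_{p-1}]_\kappa}
\frac{C_\kappa(x)}{|\kappa|!},\qquad
[u]_\kappa=\prod_{i=1}^m\frac{\G(u-k(i-1)+\kappa_i)}{\G(u-k(i-1))},
\end{equation}
where $\kappa$ runs over the partitions with at most $m$ parts, and $C_\kappa$ is the Jack polynomial of parameter $1/k$ normalized by $\sum_{|\kappa|=n}C_\kappa=(x_1+\dots+x_m)^n$. For $k=1/2$ it is the hypergeometric function of a real symmetric matrix. It satisfies a system $\cF(a,b,k)$ of differential equations with parameters $a,b\in\C^p$ and $k\in\C$; see (\ref{eq:system}). We assume $p,m\ge2$. For $p=m=2$, a change of variables turns this system into Appell's $\cF_4$ with arbitrary parameters. Goto and Matsumoto \cite{GM} determined the monodromy of $\cF_4$ whenever it is irreducible, and proved its twisted period relations when in addition $c_1,c_2\notin\Z$.

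Here we extend both results to all $p$ and $m$, with no assumption on the parameters. The system always has rank $p^m$ and a logarithmic Pfaffian form; see Theorem \ref{th:pfaff}. Theorem \ref{th:monodromy} gives its monodromy representation at every parameter, and shows that it is irreducible if and only if
\begin{equation}\label{eq:nonres}
b_{l'}+jk-a_l\notin\Z\qquad(1\le l,l'\le p,\ 0\le j\le m-1).
\end{equation}
In general the representation is the fiber of a free module defined by explicit divisibility conditions. We write it by closed matrices outside a set of codimension two, which lies in the reducible locus; see Corollary \ref{cor:matrices}. Theorem \ref{th:TPR} gives the twisted period relations, in a form that stays nondegenerate in the logarithmic and reducible cases. As an application, let $k\notin\Z$ and $(p,m)\ne(2,2)$. Then finite irreducible monodromy occurs exactly for $k\equiv\pm1/6$ and $(p,m)=(3,2),(4,2),(2,3)$; see Corollary \ref{cor:finite}.

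Differential equations for (\ref{eq:series}) with $p=2$ are due to Muirhead \cite{Mu}, Yan \cite{Y} and Kaneko \cite{K}; Beerends and Opdam \cite{BO} related them to the root system $BC_m$. For general $p$, equations characterizing the series were found by Chen and Sahi \cite{CS} and, with Dunkl operators, by Liu \cite{L}. We claim no novelty for the equations themselves. The link with $\cF_4$ goes back to \cite{KSK}, and our Pfaffian system is of the Knizhnik--Zamolodchikov type considered in \cite{EGO}.

For generic parameters we compute circuit matrices by known methods: the reduction to rank one of Heckman and Opdam \cite{HO}, and the Barnes integrals behind Levelt's companion matrices (see \cite{BH}, \cite{GoM}). The Demazure--Lusztig operators that appear are the braiding matrices of Cremmer and Gervais \cite{CG}. This computation excludes logarithmic solutions, resonance, and the classical values $k=1/2,1,2$. Our subject is the passage to all parameters. Our two intersection forms are modeled on those of Tarasov and Varchenko \cite{TV}. For period relations in one variable, see \cite{CM} and \cite{BJ}.

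The other extension of $\cF_4$ is Lauricella's $\cF_C$, and more generally the system $\cF_C^{p,m}$ of \cite{KMOT1}. Their monodromy is studied in \cite{G2} and \cite{KMOT2}. Goto \cite{G1} evaluated some cohomology intersection numbers for $\cF_C$ and obtained the corresponding period relations. For general GKZ systems, these numbers are expressed by infinite series in \cite{GMH}, and a flat pairing of solutions is given in \cite{BoH}. Theorem \ref{th:FC} evaluates all the period relations of $\cF_C^{p,m}$ in closed form, under the non-integrality conditions corresponding to those of \cite{GM}.

\section{The system $\cF(a,b,k)$}
We put
$$U=\Big\{x\in\C^m\Bigm|\prod_ix_i(1-x_i)\prod_{i<j}(x_i-x_j)\ne0\Big\},\qquad X=U/S_m.$$
Let $s_{ij}$ exchange $x_i$ and $x_j$, and set $s_{ii}=1$, $s_i=s_{i,i+1}$, $s=s_1\cdots s_{m-1}$. We use the operators
$$\vartheta_i=x_i\pa_i+k\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-s_{ij}),\qquad
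\xi_i=\vartheta_i+k\sum_{j<i}s_{ij},\qquad \varpi=x_1s.$$
The following properties of the Cherednik operators $\xi_i$ are standard; see \cite{KS}, where the normalization differs slightly.

\begin{fact}\label{fact}
The $\xi_i$ commute, $s_i$ commutes with $\xi_j$ for $j\ne i,i+1$, and
$$\xi_{i+1}=s_i\xi_is_i+ks_i,\quad \varpi\xi_i=\xi_{i+1}\varpi\quad(i<m),\qquad
\varpi(\xi_m+1)=\xi_1\varpi.$$
For $k>0$ the $\xi_i$ are simultaneously diagonalizable on $\C[x]$, and $C_\kappa$ is a sum of eigenvectors whose eigenvalues are permutations of $(\kappa_i+k(m-i))_i$.
\end{fact}

Let $\cD$ be the ring of algebraic differential operators on $U$. It is a left $\cD\rtimes S_m$-module, with $S_m$ acting by conjugation; we write $\one$ for its generator $1$. For $T\in\cD\rtimes S_m$, the differential operator $T\one$ agrees with $T$ on symmetric functions. Put $A(z)=\prod_{l=1}^p(z-a_l)$ and $B(z)=\prod_{l=1}^p(z-b_l)$. The system $\cF(a,b,k)$ is
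\begin{equation}\label{eq:system}
\ell_if=0\quad(1\le i\le m),\qquad
\ell_i=s_{1i}\big(B(\xi_1)-\varpi A(\xi_m)\big)\one.
\end{equation}
Since $\ell_i=\big(B(\vartheta_i)-x_iA(\vartheta_i+k\sum_{j\ne i}s_{ij})\big)\one$, the group $S_m$ permutes the $\ell_i$. So the system is defined on $X$, and $\mathfrak I=\sum\cD\ell_i$ is a $\cD\rtimes S_m$-submodule. We write $\eta=(a,b,k)$.

\begin{proposition}\label{prop:series}
\textup{(i)} The series (\ref{eq:series}) satisfies $\cF(a,b,k)$ for
$$a_l=k(m-1)-u_l,\qquad b_l=k(m-1)+1-v_l\quad(l<p),\qquad b_p=0.$$
\textup{(ii)} Let $p=m=2$. The map $x\mapsto(x_1x_2,(1-x_1)(1-x_2))$ identifies $X$ with the complement of the singular locus of Appell's system $\cF_4(a',b',c_1,c_2)$. It identifies that system with $\cF(a,b,k)$ for
$$k=a'+b'+1-c_1-c_2,\qquad a=(k-a',k-b'),\qquad b=(1-c_1,0).$$
\end{proposition}
\begin{proof}
(i) The coefficients are rational in the parameters, so we may take $k>0$ and $u,v$ generic. Put $g(z)=\prod_l\G(z-a_l)/\prod_{l<p}\G(z-b_l+1)$ and $B(z)=zB_0(z)$. Let $G$ multiply an eigenvector of eigenvalue $(z_i)_i$ by $\prod_ig(z_i)$. The series is a constant multiple of $GE$, where $E=\exp(x_1+\dots+x_m)$. Fact \ref{fact} and $B_0(z+1)g(z+1)=A(z)g(z)$ give $B_0(\xi_1)G\varpi=\varpi A(\xi_m)G$. Since $\xi_1E=\varpi E$, we get $B(\xi_1)GE=\varpi A(\xi_m)GE$.

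(ii) The equation of the conic in the singular locus pulls back to $(x_1-x_2)^2$. Let $E_1,E_2$ be the pull-backs of Appell's two operators \cite[\S2]{GM}. The chain rule gives $\ell_1=x_1(x_2E_1+(1-x_2)E_2)$ and $\ell_2=x_2(x_1E_1+(1-x_1)E_2)$.
\end{proof}

Let $V$ be the space of polynomials in $z_1,\dots,z_m$ of degree less than $p$ in each variable. For a monic polynomial $F$ of degree $p$, let $K_i^F$ be multiplication by the $i$-th variable, followed by reduction modulo $F$ in that variable. Let $\delta_ih=(h-h|_{z_i\leftrightarrow z_{i+1}})/(z_i-z_{i+1})$. Fact \ref{fact} gives
$$s_ih(\xi)\one=(\sigma_ih)(\xi)\one,\qquad \sigma_i=1-(z_i-z_{i+1}+k)\delta_i.$$
This action of $S_m$ on $\C[z]$ preserves $V$. We write $\sigma_{ij}$ and $\sigma$ for the actions of $s_{ij}$ and $s$, and put
$$P_i=\sigma_{1i}K_1^B\sigma_{1i},\qquad
Q_i=\sigma_{im}K_m^A\sigma_{im}-k\sum_{j\ne i}\sigma_{ij}-P_i,\qquad
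Z_i=P_i+k\sum_{j<i}\sigma_{ij}.$$

\begin{theorem}\label{th:pfaff}
For every $\eta$, the solutions of $\cF(\eta)$ form a local system of rank $p^m$ on $X$. The map $f\mapsto\Psi$, $\Psi(h)=(h(\xi)\one)f$, identifies them with the $V^*$-valued solutions of $d\Psi=\Psi\circ\Omega$, where
$$\Omega=\sum_i\Big(P_i\frac{dx_i}{x_i}+Q_i\frac{dx_i}{x_i-1}\Big)
-k\sum_{i<j}(1-\sigma_{ij})\frac{dx_i-dx_j}{x_i-x_j}.$$
\end{theorem}
\begin{proof}
The principal symbols $\bar\ell_i=(1-x_i)(x_i\zeta_i)^p$ form a regular sequence. We lift their Koszul relations. For $T=\varpi A(\xi_m)$ we have $TB(\xi_1)=B(\xi_2)T$, and hence
$$(B(\xi_2)+T)\ell_1=\big(B(\xi_1)B(\xi_2)-x_1x_2s^2A(\xi_{m-1})A(\xi_m)\big)\one.$$
The right side is fixed by $s_1$, because $s_1s^2=s^2s_{m-1}$. Moving the permutations to the right in $(1-s_1)(B(\xi_2)+T)\ell_1=0$, we obtain $\sum_jD_j\ell_j=0$ with $D_j\in\cD$ of order at most $p$. The symbols of order $p$ of $D_1,D_2,D_3,\dots$ are $\bar\ell_2,-\bar\ell_1,0,\dots$. By symmetry all Koszul relations lift, so the $\bar\ell_i$ generate the ideal of symbols of $\mathfrak I$. Thus $h\mapsto h(\xi)\one$ induces $\cO(U)\otimes V\simeq\cD/\mathfrak I$.

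We compute in this module. Let $u\in V$ be free of $z_m$, and put $u^+=u(z_2,\dots,z_m)$. The relation $u^+(\xi)\ell_1\equiv0$ reads $B(z_1)u^+\equiv x_1\sigma(A(z_m)u)$. The operator $\delta_i$ lowers the larger of the degrees in $z_i$ and $z_{i+1}$, so $v=\sigma(A(z_m)u)-B(z_1)u^+$ lies in $V$. Therefore
$$B(z_1)u^+\equiv\frac{x_1}{1-x_1}v,\qquad A(z_m)u\equiv\frac1{1-x_m}\sigma^{-1}v.$$
By the first congruence and symmetry, $\vartheta_i$ acts on $V$ as $P_i+Q_i'x_i/(x_i-1)$ with $Q_i'$ constant. By the second, the action of $\xi_m$ on $V$ tends to $K_m^A$ as $x_m\to\infty$. Hence $Q_i'=Q_i$. The definition of $\vartheta_i$ now gives $\Omega$.
\end{proof}

For any $h\in\C[z]$, let $[h]$ be the class of $h(\xi)\one$ in $\cO(U)\otimes V$. Since $\xi_i$ acts on $V$ as $Z_i+Q_ix_i/(x_i-1)$, the Leibniz rule shows that
\begin{equation}\label{eq:reduce}
[h]\in\C\Big[\eta,x,\frac1{\prod_i(1-x_i)}\Big]\otimes V,\qquad [h]|_{x=0}=h(Z_1,\dots,Z_m)1.
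\end{equation}

\section{Local solutions}
We write $\ex(z)=\exp(2\pi\sqrt{-1}z)$, $\alpha_l=\ex(a_l)$, $\beta_l=\ex(b_l)$ and $q=\ex(k)$. For $J\in\{1,\dots,p\}^m$ we put
$$b_l^{J,i}=b_l+k\,\#\{j<i\mid J_j=l\},\qquad \la_{J,i}=b^{J,i}_{J_i},\qquad \om_{J,i}=\ex(\la_{J,i}).$$
This defines points $\la_J,\om_J\in\C^m$. Let $\Sigma$ be the locally finite union of the hyperplanes
$$b_l-b_{l'}+jk\in\Z\quad(l\ne l',\ |j|<m),\qquad \sum_{i\le r}(\la_{J,i}-\la_{J',i})\in\Z,$$
where $(J'_1,\dots,J'_r)$ is not a permutation of $(J_1,\dots,J_r)$. These equations do not involve $a$, so (\ref{eq:nonres}) holds at a general point of each hyperplane of $\Sigma$. We call $\eta$ \emph{generic} if $\eta\notin\Sigma$, (\ref{eq:nonres}) holds, $2k\notin\Z$, and the $\alpha_l$ are distinct.

Let $W$ be a copy of $V$ with variables $w_1,\dots,w_m$. Put $\bA(w)=\prod(w-\alpha_l)$ and $\bB(w)=\prod(w-\beta_l)$. We define operators on $W$ by
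\begin{equation}\label{eq:M}
M_0=K_1^{\bB},\qquad M_i=1-(w_i-q^{-1}w_{i+1})\delta_i\quad(0<i<m),\qquad
M_m=q^{m-1}(K_m^{\bA})^{-1},
\end{equation}
and $Y_1=M_0$, $Y_{i+1}=qM_iY_iM_i$. For $0<i<m$, the operator $M_i$ on $\C[w]$ is linear over the polynomials symmetric in $w_i,w_{i+1}$. It fixes $1$ and multiplies $qw_i-w_{i+1}$ by $-1/q$.

\begin{lemma}\label{lem:points}
For $\eta\notin\Sigma$, evaluation at the points $\la_J$ (resp.\ $\om_J$) identifies $V$ (resp.\ $W$) with the space of functions of $J$. Then $Z_i$ and $Y_i$ are multiplication by $\la_{J,i}$ and $\om_{J,i}$.
\end{lemma}
\begin{proof}
Substituting $z_1,z_2,\dots$ in turn, we find that the determinant of evaluation on the monomials of $V$ is
\begin{equation}\label{eq:vand}
\pm\prod_{i=1}^m\ \prod_{J_1,\dots,J_{i-1}}\ \prod_{l<l'}\big(b_l^{J,i}-b_{l'}^{J,i}\big)^{p^{m-i}}.
\end{equation}
If $J_i=J_{i+1}$, then $z_i-z_{i+1}+k$ vanishes at $\la_J$. Otherwise $s_i\la_J=\la_{s_iJ}\ne\la_J$. Hence $\sigma_i$ preserves the ideal of the points $\la_J$. On the quotient, $z_1$ acts as $K_1^B=Z_1$, and $z_{i+1}=\sigma_iz_i\sigma_i+k\sigma_i$ acts as $Z_{i+1}$. The proof for $W$ is the same. One replaces $b_l^{J,i}$ by $\ex(b_l^{J,i})$ in (\ref{eq:vand}) and uses $w_{i+1}=qM_iw_iM_i$.
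\end{proof}

Fix a base point with $-1<\dot x_m<\dots<\dot x_1<0$. We use the coordinates $y_i=x_i/x_{i+1}$ $(i<m)$ and $y_m=-x_m$. The Pfaffian system is
\begin{equation}\label{eq:local}
x_i\pa_i\Psi=\Psi\circ\Big(Z_i-k(i-1)+\frac{x_iQ_i}{x_i-1}
-k\sum_{j\ne i}\frac{x_{\min(i,j)}}{x_i-x_j}(1-\sigma_{ij})\Big).
\end{equation}
The fractions are holomorphic on the polydisc $|y_r|<1$ and vanish at $y=0$. For $\eta\notin\Sigma$, the residues at $y=0$ are diagonalized by the functionals $\ev_J(h)=h(\la_J)$, and no two exponents along $y_r=0$ differ by a nonzero integer. The method of Frobenius \cite{YT} gives a basis of solutions
$$\Psi_J=\prod_i(-x_i)^{\la_{J,i}-k(i-1)}\cdot\psi_J(y),\qquad \psi_J(0)=\ev_J,$$
with $\psi_J$ holomorphic on the polydisc. On a bounded set of parameters, only finitely many steps of the recursion can have a vanishing denominator, and the majorants are uniform. So $\Psi_J$ is meromorphic in $\eta$ with poles in $\Sigma$. We put $f_J=\Psi_J(1)$.

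For $\f\in W$ we define a solution, meromorphic in $\eta$, by
\begin{gather*}
f_\f=\sum_J\f(\om_J)\,r_Jf_J,\\
r_J=\G_J\prod_i\Big(\ex\big(\tfrac{1-p}2\la_{J,i}\big)\prod_{l\ne J_i}\G(b_l^{J,i}-\la_{J,i})\Big),\qquad
\G_J=\prod_{i,l}\G(\la_{J,i}-a_l).
\end{gather*}
The period matrix is $\Pi=\big((h(\xi)\one)f_\f\big)_{h,\f}$, where $h$ and $\f$ run over the monomials of $V$ and $W$.

\begin{lemma}\label{lem:det}
For $x$ near $\dot x$, the function $\det\Pi/\prod_J\G_J$ is entire in $\eta$ and has no zero.
\end{lemma}
\begin{proof}
We have $\det\Pi=\det(\Psi_J(h))\cdot\prod r_J\cdot\det(\f(\om_J))$. By Liouville's formula, the first factor is (\ref{eq:vand}) times a product of powers of $-x_i$, $1-x_i$, $x_i-x_j$ with exponents polynomial in $\eta$. Each factor $d=b_l^{J,i}-b_{l'}^{J,i}$ of (\ref{eq:vand}) is matched by $\G(d)\G(-d)$ in $\prod r_J$, and by an exponential times $\sin\pi d$ in the last determinant. Their product is an exponential times $d\,\G(d)\G(-d)\sin\pi d=-\pi$.
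\end{proof}

\section{Monodromy representation}
The space $X$ consists of the configurations of $m$ points in the plane $\mathbb P^1-\{1\}$ punctured at $0$ and $\infty$. So $\pi_1(X,\dot x)$ is generated by the following loops; see \cite{A}. Along $\rho_0$, the point $x_1$ turns around $0$. Along $\rho_i$ $(0<i<m)$, the points $x_i$ and $x_{i+1}$ are exchanged by a half-turn. Along $\rho_m$, the point $x_m$ runs out along the negative axis, turns around $\infty$, and comes back. All turns are positive. We compose loops so that analytic continuation is a homomorphism.

\begin{lemma}\label{lem:generic}
For generic $\eta$, the continuation of $f_\f$ along $\rho_i$ is $f_{M_i\f}$.
\end{lemma}
\begin{proof}
The loop $\rho_0$ multiplies $f_J$ by $\om_{J,1}$, which proves the case $i=0$.

Let $i\ge1$. We may suppose that the $y_r$ with $r\ne i$ stay very small along $\rho_i$. The function $\psi_J$ remains holomorphic in these variables under continuation in $y_i$. Putting them equal to $0$ in $\psi_J$, we get the \emph{leading part} of $f_J$. The continuation of $f_J$ has the same exponents in these variables as $f_J$. Since $\eta\notin\Sigma$, it is a combination of $f_J$ and $f_{s_iJ}$ if $i<m$, and of the $f_{(J_1,\dots,J_{m-1},l)}$ if $i=m$. The coefficients can be read from the leading parts, which are linearly independent.

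Suppose $i<m$. If $J_i=J_{i+1}$, then $\ev_J\circ(1-\sigma_i)=0$, and the leading part is a monomial symmetric in $x_i,x_{i+1}$. So $f_J$ is fixed, in agreement with $(M_i\f)(\om_J)=\f(\om_J)$.

Otherwise put $J'=s_iJ$, $u=\la_{J,i}$, $v=\la_{J,i+1}$, $d=u-v$, $t=y_i$ and $\theta=t\,\pa/\pa t$. By (\ref{eq:local}), the restriction of $\psi_J$ is $F_1\ev_J+F_2\ev_{J'}$, where
$$\theta F_1=-(\theta+d)F_2=\frac{kt}{1-t}\cdot\frac{(d+k)F_1-(d-k)F_2}d.$$
Thus $F=F_1+F_2$ satisfies $\theta(\theta+d)F=t(\theta+k)(\theta+k+d)F$. Up to a common symmetric monomial, the leading parts of $f_J$ and $f_{J'}$ are $\chi_k(u,v)$ and $\chi_k(v,u)$, where
$$\chi_k(u,v)=(-x_i)^u(-x_{i+1})^{v-k}\,{}_2F_1(k,k+u-v;1+u-v;t).$$
Gauss's connection formula gives
$$\frac{\G(-d)}{\G(k-d)}\chi_k(u,v)+\frac{\G(d)}{\G(k+d)}\chi_k(v,u)
=\frac{\G(k)}{\G(2k)}(-x_i)^u(-x_{i+1})^{v-k}\,{}_2F_1(k,k+d;2k;1-t).$$
This is holomorphic at $x_i=x_{i+1}$, and symmetric by Pfaff's transformation. The ratio of the two coefficients on the left is $r_J/r_{J'}$. Hence $r_Jf_J+r_{J'}f_{J'}$ is fixed. Euler's transformation gives $\chi_k=(x_i-x_{i+1})^{1-2k}\chi_{1-k}$. The same formula with $1-k$ in place of $k$ therefore shows that
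$$\sin\pi(k+d)\,r_Jf_J+\sin\pi(k-d)\,r_{J'}f_{J'}$$
is multiplied by $-1/q$. These two sines are proportional to the values of $qw_i-w_{i+1}$ at $\om_J$ and $\om_{J'}$. So $\rho_i$ acts as $M_i$.

Suppose $i=m$. Fix $J_1,\dots,J_{m-1}$, and put $c_l=b_l^{J,m}$, $\tilde B(z)=\prod(z-c_l)$ and $\theta=x_m\pa_m$. The operator in (\ref{eq:local}) restricts to
$$(Z_m-x_mK_m^A)/(1-x_m)-k(m-1).$$
After the substitution $z_j=\la_{J,j}$ $(j<m)$, the operator $Z_m$ becomes $K_m^{\tilde B}$. So, apart from a monomial in the other variables, the leading parts are $(-x_m)^{-k(m-1)}F$ with $\tilde B(\theta)F=x_mA(\theta)F$. This equation is solved by the Barnes integral
$$\frac1{2\pi\sqrt{-1}}\int\f\big(\om_{J,1},\dots,\om_{J,m-1},\ex(z)\big)\,
\ex\big(\tfrac{1-p}2z\big)\prod_l\G(c_l-z)\G(z-a_l)\,(-x_m)^z\,dz.$$
It converges for $|\arg(-x_m)|<\pi$, because $\f$ has degree less than $p$ in $w_m$. For $|x_m|<1$ we close the contour to the right, and obtain exactly the $F$ that belongs to $\sum_{J_m}\f(\om_J)r_Jf_J$. For $|x_m|>1$ we close it to the left, and obtain $\sum_l\f(\dots,\alpha_l)(-x_m)^{a_l}g_l(1/x_m)$, with power series $g_l$ independent of $\f$. Thus $\rho_m$ multiplies the value $\f(\dots,\alpha_l)$ by $q^{m-1}/\alpha_l$, as $M_m$ does.
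\end{proof}

By continuity, (\ref{eq:M}) defines a representation of $\pi_1(X,\dot x)$ on $W$ for every $\eta$. The next two lemmas let us compare it with the monodromy at special parameters.

\begin{lemma}\label{lem:irr}
For every $\eta$, the representation $W$ is irreducible if and only if (\ref{eq:nonres}) holds.
\end{lemma}
\begin{proof}
Write $K=K_m^{\bA}$, and let $\tau\f\in W$ be the coefficient of $w_m^{p-1}$ in $\f$. By Lemma \ref{lem:points} and continuity, the eigenvalues of $Y_m$ are the numbers $\om_{J,m}=\beta_lq^j$ $(0\le j<m)$, and
\begin{equation}\label{eq:top}
Y_m-K=\bA(Y_m)\tau.
\end{equation}

Assume (\ref{eq:nonres}), so that $\bA(Y_m)$ is invertible. The algebra $\mathcal A$ generated by the $M_i$ then contains $\tau$. Write $W=W_1\otimes\dots\otimes W_m$ according to the variables. The operators $K^r\tau K^{r'}$ span $\operatorname{End}W_m$, so $\operatorname{End}W_m\subset\mathcal A$.

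Suppose that $\operatorname{End}W_{i+1}\subset\mathcal A$. For $u\in W_{i+1}$ and $y\in\C$, the operator $g\mapsto M_i(g(w_i)u(w_{i+1}))|_{w_{i+1}=y}$ on $W_i$ then lies in $\mathcal A$. If $u(y)=0$, it is
$$g\longmapsto g(y)\,(w_i-y/q)\,\frac{u(w_i)}{w_i-y}.$$
So a nonzero subspace of $W_i$ stable under these operators contains, for all but finitely many $y$, the hyperplane of polynomials vanishing at $y/q$. As $p\ge2$, it is all of $W_i$. Burnside's theorem gives $\operatorname{End}W_i\subset\mathcal A$. By descending induction, $\mathcal A=\operatorname{End}W$.

Conversely, let $b_{l'}+jk-a_l\in\Z$. Reducibility is a closed condition, so we may assume $\eta\notin\Sigma$. Consider the $\f$ that vanish at $\om_J$ whenever $l'$ occurs more than $j$ times in $J$. They form a nonzero proper subspace stable under $M_0,\dots,M_{m-1}$. Take such a $\f$ and such a $J$. If $l'$ occurs more than $j$ times in $(J_1,\dots,J_{m-1})$, then $\f(\om_{J,1},\dots,\om_{J,m-1},w_m)$ has $p$ zeros, so $(\tau\f)(\om_J)=0$. If not, then $\om_{J,m}=\alpha_l$. In both cases $(K\f)(\om_J)=0$ by (\ref{eq:top}), so the subspace is stable under $M_m$.
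\end{proof}

\begin{lemma}\label{lem:nopole}
Let $\Theta$ be an intertwiner, meromorphic in $\eta$, from $W$ to a holomorphic family of representations of dimension $p^m$. Let $D$ be a hyperplane of $\Sigma$ along which $\det\Theta$ has neither a zero nor a pole. Then $\Theta$ and $\Theta^{-1}$ have no pole along $D$.
\end{lemma}
\begin{proof}
Let $t$ be an equation of $D$. Choose $n$ such that $t^n\Theta$ has no pole along $D$ and does not vanish identically there. At a general point of $D$ it is a nonzero intertwiner, and hence invertible by Lemma \ref{lem:irr}. Taking determinants, we get $n=0$.
\end{proof}

Now let $\eta_0\in\C^{2p+1}$ be arbitrary. Let $\cO$ be the ring of germs of holomorphic functions of $\eta$ at $\eta_0$, with maximal ideal $\mathfrak m$. Let $D_J\in\cO$ be the product of $\om_{J,i}-\alpha_l$ over the pairs $(i,l)$ for which $\la_{J,i}-a_l$ lies in $-\N=\{0,-1,\dots\}$ at $\eta_0$. We put
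$$\Lambda=\{\f\in\cO\otimes W\mid \f(\om_J)\in D_J\cO\ \text{ for all }J\}.$$

\begin{theorem}\label{th:monodromy}
\begin{enumerate}
\item[(i)] The $\cO$-module $\Lambda$ is free of rank $p^m$ and stable under $M_0^{\pm1},\dots,M_m^{\pm1}$. The map $\f\mapsto f_\f|_{\eta=\eta_0}$ is an isomorphism from $\Lambda/\mathfrak m\Lambda$ to the space of solutions of $\cF(\eta_0)$ near $\dot x$. Under it, the circuit transformation along $\rho_i$ is $M_i$.
\item[(ii)] If none of the numbers in (\ref{eq:nonres}) lies in $-\N$, then $\Lambda/\mathfrak m\Lambda=W$. In this case the $f_\f$, for the monomials $\f$, form a fundamental system with circuit matrices (\ref{eq:M}).
\item[(iii)] The monodromy representation is irreducible if and only if (\ref{eq:nonres}) holds.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cS$ be the $\cO$-module of solutions near $\dot x$ that are holomorphic in $\eta$ at $\eta_0$. By Theorem \ref{th:pfaff}, it is free of rank $p^m$ and stable under continuation, and $\cS/\mathfrak m\cS$ is the solution space of $\cF(\eta_0)$. By Lemmas \ref{lem:det} and \ref{lem:generic}, $\f\mapsto f_\f$ is an equivariant isomorphism over the fraction field of $\cO$. We show that the inverse image of $\cS$ is $\Lambda$.

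Since $D_J\G_J$ is a unit, a meromorphic $\f$ lies in $\Lambda$ exactly when $\f$ and all the $\G_J\f(\om_J)$ are holomorphic. A meromorphic germ is holomorphic if it has no pole along any irreducible hypersurface germ $D$. So we may compare the conditions along one $D$ at a time.

Suppose $D\not\subset\Sigma$. At a general point of $D$, the $f_J$ form a basis and $r_J/\G_J$ is finite and nonzero. So $f_\f$ has no pole along $D$ exactly when the $\G_J\f(\om_J)$ have none. In that case $\f$ has none either, by Lemma \ref{lem:points} and because $1/\G_J$ is entire.

Suppose $D\subset\Sigma$. The $\G_J$ have neither a zero nor a pole along $D$. By Lemmas \ref{lem:det} and \ref{lem:nopole}, $f_\f$ has no pole along $D$ exactly when $\f$ has none. In that case the $\G_J\f(\om_J)$ have none.

This proves (i), and (ii) is the case where all $D_J=1$. By continuity, the monodromy representation has the same character as $W$ for every $\eta$, and hence the same composition factors. So (iii) follows from Lemma \ref{lem:irr}.
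\end{proof}

\begin{cor}\label{cor:matrices}
Suppose that, for each $l$, the integers among the numbers $b_{l'}+jk-a_l$ of (\ref{eq:nonres}) are all positive or all nonpositive. Write $\bA=\bA_+\bA_-$, where $\bA_-$ is the product of $w-\alpha_l$ over the $l$ for which a nonpositive integer occurs. Then there is a fundamental system whose circuit matrices are
$$M_0,\ \dots,\ M_{m-1},\qquad q^{m-1}\big(Y_m-\bA_+(Y_m)\,\tau\,\bA_-(Y_m)\big)^{-1}.$$
\end{cor}
\begin{proof}
Put $G=\prod_i\bA_-(Y_i)$. Each $\G_J\prod_i\bA_-(\om_{J,i})$ is a unit of $\cO$, and $G$ is invertible at general points of $\Sigma$. So the free modules $\Lambda$ and $G(\cO\otimes W)$ agree along every hypersurface, and are equal. The operator $G$ commutes with $M_0,\dots,M_{m-1}$, and $K$ commutes with $Y_1,\dots,Y_{m-1}$. It remains to conjugate (\ref{eq:top}) by $\bA_-(Y_m)$.
\end{proof}

\begin{remark}
For $\cF_4(a',b',c_1,c_2)$, the numbers in (\ref{eq:nonres}) are
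$$a',\quad a'-c_1+1,\quad c_2-a',\quad c_1+c_2-a'-1,$$
and the same four with $b'$ in place of $a'$. Thus the range of \cite[Theorem 4.1]{GM} is the case $p=m=2$ of (\ref{eq:nonres}). The operator $M_1$ is the reflection around the conic. Its eigenvalue $-1/q=-\ex(c_1+c_2-a'-b')$ is the one found there.
\end{remark}

\section{Twisted period relations for $\cF(a,b,k)$}
We mark the objects belonging to the parameters
$$\eta^\vee=(-a,-b,-k),\qquad \eta^*=(-a-(1,\dots,1),-b,-k)$$
by $\vee$ and $*$. Put $\mathrm s(z)=-2\sqrt{-1}\sin\pi z$ and
\begin{align*}
C_J&=\prod_i\Big(\prod_l(\la_{J,i}-a_l)\prod_{l\ne J_i}(\la_{J,i}-b_l^{J,i})\Big)^{-1},\\
H_J&=\prod_i\Big(\prod_l\mathrm s(\la_{J,i}-a_l)\prod_{l\ne J_i}\mathrm s(\la_{J,i}-b_l^{J,i})\Big)^{-1}.
\end{align*}
The roles of the intersection forms of cohomology and homology are played by
$$\cI_c(h,h')=\sum_JC_J\,h(\la_J)h'(-\la_J),\qquad
\cI_h(\f,\f')=\sum_JH_J\,\f(\om_J)\f'(\om_J^{-1})$$
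on $V$ and $W$. Let $C$ and $H$ be their matrices in the monomial bases. Both are independent of $x$.

\begin{lemma}\label{lem:flat}
We have $\cI_c(\sigma_ih,\sigma_i^\vee h')=\cI_c(h,h')$ and $\cI_c(\Omega h,h')+\cI_c(h,\Omega^\vee h')=0$.
\end{lemma}
\begin{proof}
The substitution $z\mapsto-z$ carries $\sigma_i^\vee$ to $\sigma_i$ and $\Omega^\vee$ to $-\Omega$. So it suffices to show that $K_1^B$, $\sigma_i$ and $K_m^A$ are self-adjoint for $\sum C_Jh(\la_J)h'(\la_J)$. The first is diagonal. For the second, let $J_i\ne J_{i+1}$ and $d=\la_{J,i}-\la_{J,i+1}$. The claim follows from $\ev_J\circ(1-\sigma_i)=\frac{d+k}d(\ev_J-\ev_{s_iJ})$ and the first of the identities
\begin{equation}\label{eq:ratio}
\frac{C_J}{C_{s_iJ}}=\frac{d-k}{d+k},\qquad \frac{H_J}{H_{s_iJ}}=\frac{\sin\pi(d-k)}{\sin\pi(d+k)}.
\end{equation}
For the third, fix $J_1,\dots,J_{m-1}$ and take $c_l,\tilde B$ as in Lemma \ref{lem:generic}. The corresponding part of the form is a multiple of $\sum_lh(c_l)h'(c_l)/(A(c_l)\tilde B'(c_l))$, on polynomials in $z_m$. Let $\tau h$ be the coefficient of $z_m^{p-1}$. Then $K_m^Ah=z_mh-A\,\tau h$. By Lagrange interpolation the second term contributes $-\tau h\cdot\tau h'$, which is symmetric.
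\end{proof}

With the notation of (\ref{eq:reduce}), we put
$$G^\vee=\prod_{i,l}(z_i+a_l),\qquad C^*(x)=\big(\cI_c(h,[h'G^\vee]^\vee)\big)_{h,h'}.$$

\begin{theorem}\label{th:TPR}
Put $N=(2p-1)m$.
\begin{enumerate}
\item[(i)] If (\ref{eq:nonres}) holds and $\eta\notin\Sigma$, then the series solutions satisfy
$$\sum_JC_J\,\Psi_J(h)\,\Psi_J^\vee(h')=\cI_c(h,h')\qquad(h,h'\in V).$$
In particular, $\sum_JC_Jf_J(x)f_J^\vee(x)=\sum_JC_J$.
\item[(ii)] On the whole set (\ref{eq:nonres}), the matrices $C$ and $H$ are holomorphic and invertible, and
$$\Pi\tr H^{-1}\tr\Pi^\vee=(2\pi\sqrt{-1})^NC.$$
\item[(iii)] Let $\eta_0$ be arbitrary. Then $\cI_h$ is a perfect pairing $\Lambda\times\Lambda^*\to\cO$. Let $\Pi_\Lambda$, $\Pi_\Lambda^*$ and $H_\Lambda$ be the period matrices and the matrix of $\cI_h$ in bases of $\Lambda$ and $\Lambda^*$. Then
$$\Pi_\Lambda\tr H_\Lambda^{-1}\tr\Pi_\Lambda^*=(2\pi\sqrt{-1})^NC^*(x),$$
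and all four matrices are holomorphic and invertible at $\eta_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $F=(\Psi_J(h))_{h,J}$. By Lemma \ref{lem:flat}, the matrix $F^{-1}C\tr(F^\vee)^{-1}$ is constant. Its $(J,J')$ entry is $\prod_i(-x_i)^{\la_{J',i}-\la_{J,i}}$ times a power series in $y$ with constant term $\delta_{JJ'}C_J$. For $J\ne J'$ the monomial has a nonintegral exponent, so the entry vanishes. Hence the matrix is $\operatorname{diag}(C_J)$.

(ii) The formula $d\,\G(d)\G(-d)=2\pi\sqrt{-1}/\mathrm s(d)$ gives $r_Jr_J^\vee=(2\pi\sqrt{-1})^NC_JH_J$. So (i) gives the identity for generic $\eta$. With Lemmas \ref{lem:generic} and \ref{lem:flat}, the identity shows that $\cI_h(M_i\f,M_i^\vee\f')=\cI_h(\f,\f')$. In $\det H$, the two determinants of evaluation cancel the factors $\mathrm s(\la_{J,i}-b_l^{J,i})$ up to an exponential. Lemma \ref{lem:nopole} therefore shows that $H^{\pm1}$ have no pole along $\Sigma$. So they are holomorphic on the set (\ref{eq:nonres}). The matrices $\Pi$ and $\Pi^\vee$ are holomorphic and invertible there by Theorem \ref{th:monodromy}, and hence so is $C$.

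(iii) For $G=\prod_iA(\xi_i)$, which commutes with $S_m$, Fact \ref{fact} gives
$$\big(B(\xi_1)-\varpi A(\xi_m+1)\big)G=G\big(B(\xi_1)-\varpi A(\xi_m)\big).$$
Thus $G^\vee(\xi^\vee)$ maps solutions of $\cF(\eta^\vee)$ to solutions of $\cF(\eta^*)$. By (\ref{eq:reduce}) it maps $f_J^\vee$ to $G^\vee(-\la_J)f_J^*$. Since $r_J^*=G^\vee(-\la_J)r_J^\vee$, it maps $f_\f^\vee$ to $f_\f^*$. So (ii) gives the stated identity of meromorphic matrices, whose left side does not depend on the bases.

By Theorem \ref{th:monodromy}, $\Pi_\Lambda$ and $\Pi_\Lambda^*$ are holomorphic and invertible. We check that $H_\Lambda^{\pm1}$ have no pole along any hypersurface $D$, using the proof of that theorem. If $D\subset\Sigma$, both modules agree with $\cO\otimes W$ along $D$, and (ii) applies. If $D\not\subset\Sigma$, their bases along $D$ can be taken to be the characteristic functions of the $J$, divided by $\G_J$ and $\G_J^*$ respectively. The pairing is then diagonal with entries $H_J/(\G_J\G_J^*)$. These have neither a zero nor a pole along $D$, since $\G_J\G_J^*=\prod_{i,l}\pi/\sin\pi(\la_{J,i}-a_l)$. The assertion on $C^*$ follows from the identity.
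\end{proof}

Because these results hold on $\Sigma$ too, they apply to all rational parameters. This lets us extend the interlacing criterion of \cite{BH}.

\begin{cor}\label{cor:definite}
Let $\eta$ be real and satisfy (\ref{eq:nonres}), with $|k|\le1/2$. The monodromy group preserves a definite Hermitian form if and only if the $p$ arcs $\{\ex(b_l+tk)\mid0\le t\le m-1\}$ and the $p$ points $\alpha_l$ are mutually disjoint and alternate on the unit circle.
\end{cor}
\begin{proof}
By irreducibility, every invariant Hermitian form is a multiple of $\cI_h(\f,\bar\f')$, where the bar conjugates the coefficients. By continuity from Lemma \ref{lem:points}, the $Y_i$ commute, have the cyclic vector $1$, and have joint eigenvalues $\om_J$. If the form is definite, they are diagonalizable, so the $\om_J$ are distinct. The condition on the arcs also makes them distinct. So we may assume this. Then the $p$ numbers $\ex(b_l^{J,i})$ are distinct for each $J,i$, and the form is diagonal with entries $H_J$.

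By (\ref{eq:ratio}), $H_J/H_{s_iJ}>0$ means that $[d-|k|,d+|k|]$ contains no integer. Here $d=b_l-b_{l'}+jk$ with $l\ne l'$ and $|j|\le m-2$. So all these ratios are positive exactly when the arcs are disjoint.

Next fix $J_1,\dots,J_{m-1}$ and put $c_l=b_l^{J,m}$. Then $1/H_J$ is proportional to the derivative at $c_{J_m}$ of the periodic function $\prod_l\sin\pi(z-a_l)\sin\pi(z-c_l)$. These derivatives have one sign exactly when the $\ex(c_l)$ alternate with the $\alpha_l$. Thus the stated condition is sufficient.

For necessity it remains to exclude that a root of $\bA$ lies on the $l$-th arc, say between $t=j$ and $t=j+1$. Let $(J_1,\dots,J_{m-1})$ consist of $j$ entries $l$ and $m-1-j$ entries $l'\ne l$, and change one $l'$ to $l$. The arc from $\ex(c_{l'})$ to $\ex(c_l)$ in the direction of $k$ grows at both ends. It gains a root of $\bA$ and no further point $\ex(c_{l''})$. So the points cannot alternate both before and after the change.
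\end{proof}

\begin{cor}\label{cor:finite}
Let $k\notin\Z$ and $(p,m)\ne(2,2)$. There are $a,b$ for which the monodromy group is finite and irreducible if and only if $k\equiv\pm1/6\pmod\Z$ and $(p,m)$ is $(3,2)$, $(4,2)$ or $(2,3)$.
\end{cor}
\begin{proof}
Suppose that the group is finite and irreducible. The eigenvalues of the $M_i$ show that $\alpha_l,\beta_l,q$ are roots of unity. Every Galois conjugate of the group satisfies Corollary \ref{cor:definite}. Let $n$ be the order of $q$. We pass to a conjugate for which $k$ is the largest reduced fraction $j/n\le1/2$. Put $e=p(m-1)\ge3$. By the alternation, all conjugates of $\zeta=\prod\beta_l/\alpha_l$ over $\Q(q)$ lie on the arc $\{\ex(t)\mid0<t<1-ek\}$. In particular $k<1/3$, so $k$ is $1/4$, $3/10$ or $1/6$. The length $1-ek$ is at most $1/4$, $1/10$ or $1/2$, respectively.

Let $n'$ be the least common multiple of $n$ and the order of $\zeta$, and suppose that a prime $r$ divides $n'/n$. The conjugates of $\zeta$ then include $\zeta$ times each $r$-th root of unity, with at most one exception. There is no exception if $r\mid n$. Such a set does not fit on our arc. Hence $\zeta^n=1$ and $1/n<1-ek$. This forces $n=6$ and $e\le4$.

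Conversely, let $e\le4$, $k=1/6$, $a_l=l/p$ and $b_l=a_l+1/(6p)$. The arcs alternate with the $\alpha_l$. Since $\bA=w^p-1$ and $\bB=w^p-q$, the group lies in the discrete group $GL_{p^m}(\Z[q])$. It preserves a definite form, so it is finite. For $k=-1/6$ we change all signs. Adding an integer to $k$ does not change (\ref{eq:nonres}) or (\ref{eq:M}).
\end{proof}

\section{Twisted period relations for $\cF_C^{p,m}$}
The notation of this section is independent of the preceding ones. Put $\theta_i=x_i\pa_i$ and $\theta_0=\theta_1+\dots+\theta_m$. Up to the naming of the parameters and a monomial factor, the system $\cF_C^{p,m}$ of \cite{KMOT1} is
$$\prod_{l=1}^p(\theta_i-b_{i,l})f=x_i\prod_{l=1}^p(\theta_0-a_l)f\qquad(1\le i\le m).$$
Its singular locus is $x_1\cdots x_mR(x)=0$, where $R(x)$ is the product of $1-\sum_i\sqrt[p]{x_i}$ over all choices of the roots. For $J\in\{1,\dots,p\}^m$ let $b_J=(b_{i,J_i})_i$, and write $|\cdot|$ for the sum of the entries of a vector. We assume that
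$$b_{i,l}-b_{i,l'}\notin\Z\quad(l\ne l'),\qquad |b_J|-a_l\notin\Z.$$
For $p=m=2$ these are the assumptions of \cite{GM}.

We extend the parameters to all $l\in\Z$ by $b_{i,l+p}=b_{i,l}+1$ and $a_{l+p}=a_l-1$. For $\mu=(\mu_0,\dots,\mu_m)\in\Z^{m+1}$ we put $\gamma_\mu=\sum_{i=1}^mb_{i,\mu_i}-a_{\mu_0}$, which is nonzero, and
\begin{align*}
f_J^\mu&=\sum_{n\in b_J+\Z^m}x^n\prod_{l=0}^{p-1}
\frac{\G(|n|-a_{\mu_0+l})}{\prod_i\G(n_i-b_{i,\mu_i+l}+1)},\\
g_J^\mu&=(-1)^{|\mu|}\sum_{n\in-b_J+\Z^m}x^n\prod_{l=0}^{p-1}
\frac{\G(|n|+a_{\mu_0-l})}{\prod_i\G(n_i+b_{i,\mu_i-l}+1)},\\
H_J&=(-1)^{|J|}\prod_{l=1}^p\frac\pi{\sin\pi(|b_J|-a_l)}
\prod_{i=1}^m\prod_{l=1}^{p-1}\frac{\sin\pi(b_{i,J_i+l}-b_{i,J_i})}\pi.
\end{align*}
Each series is a monomial times a series $F_C^{p,m}$, and converges near the origin. The $f_J^{(1,\dots,1)}$ form the fundamental system of series solutions.

Consider the graded algebra $\C(x)[t_0^{\pm1},\dots,t_m^{\pm1}]/(t_i^p-x_it_0^p\mid1\le i\le m)$. Its part of degree $d$ has the basis $t^\mu$ indexed by
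$$E_d=\{\mu\mid|\mu|=d,\ 1\le\mu_1,\dots,\mu_m\le p\}.$$
Multiplication by $L=t_0-t_1-\dots-t_m$ has determinant $R(x)$ in these bases. The rule $\gamma t^\mu=\gamma_\mu t^\mu$ defines an invertible $\C(x)$-linear operator $\gamma$.

\begin{theorem}\label{th:FC}
For $\mu\in\Z^{m+1}$ and $\nu\in E_d$, we have
$$\sum_J\frac{f_J^\mu(x)\,g_J^\nu(x)}{H_J}
=\frac1{\gamma_\nu}\times\Big(\text{the coefficient of $t^\nu$ in }(\gamma L^{-1})^{|\mu|-d}\,t^\mu\Big).$$
In particular, the sum is $\delta_{\mu\nu}/\gamma_\nu$ for $\mu\in E_d$. For $|\mu|=d+1$ it is the coefficient of $t^\nu$ in $t^\mu/L$, which does not depend on the parameters.
\end{theorem}
\begin{proof}
Let $e_0,\dots,e_m$ be the unit vectors, and put $b_{0,l}=a_l$. Comparing coefficients, we find
\begin{gather}
f^{\mu+e_i}=(\theta_i-b_{i,\mu_i})f^\mu,\qquad g^{\mu-e_i}=-(\theta_i+b_{i,\mu_i})g^\mu\qquad(0\le i\le m),\label{eq:contig}\\
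f^{\mu+p(e_i-e_0)}=x_if^\mu,\qquad g^{\mu+p(e_i-e_0)}=x_i^{-1}g^\mu\qquad(1\le i\le m).\label{eq:period}
\end{gather}
With $\varepsilon_0=1$ and $\varepsilon_1=\dots=\varepsilon_m=-1$, (\ref{eq:contig}) gives
\begin{equation}\label{eq:linear}
\sum_j\varepsilon_jf^{\mu+e_j}=\gamma_\mu f^\mu,\qquad \sum_j\varepsilon_jg^{\mu-e_j}=\gamma_\mu g^\mu.
\end{equation}
Let $S=\sum_{\mu\in E_d}\gamma_\mu f_J^\mu g_{J'}^\mu$. By (\ref{eq:contig}) and (\ref{eq:linear}),
$$\theta_iS=\sum_j\varepsilon_j\sum_{\mu\in E_d}
\big(f_J^{\mu+e_i}g_{J'}^{\mu-e_j}-f_J^{\mu+e_j}g_{J'}^{\mu-e_i}\big).$$
By (\ref{eq:period}), each product depends only on $\mu$ modulo the vectors $p(e_r-e_0)$. So we may replace $\mu$ by $\mu+e_i-e_j$ in the second product, and we get $\theta_iS=0$.

Thus $S$ is constant. If $J\ne J'$, its exponents are not all integers, so $S=0$. If $J=J'$, then $f_J^\mu g_J^\mu$ is a power series, and it is divisible by $x_i$ unless $\mu_i=J_i$. Only $\mu=(d-|J|,J)$ contributes to the constant term, through $n=b_J$ and $n=-b_J$. The reflection formula gives
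$$S=(-1)^{d+1}\prod_{l=0}^{p-1}\frac\pi{\sin\pi(|b_J|-a_{d-|J|+l})}
\prod_{i=1}^m\prod_{l=1}^{p-1}\frac{\sin\pi(b_{i,J_i+l}-b_{i,J_i})}\pi.$$
This does not depend on $d$, and for $d=|J|+1$ it is $H_J$. So the square matrices $F=(f_J^\mu)_{\mu,J}$ and $G=(g_J^\mu)_{\mu,J}$, with $\mu\in E_d$, satisfy $\tr F\operatorname{diag}(\gamma_\mu)G=\operatorname{diag}(H_J)$. Inverting this proves the theorem for $\mu\in E_d$.

By (\ref{eq:period}), $t^\mu\mapsto f_J^\mu$ defines a $\C(x)$-linear map on the algebra. By (\ref{eq:linear}), this map is invariant under $\gamma L^{-1}$. The general case follows.
\end{proof}

\begin{remark}
Shift the parameters in the gamma factors of $f_J^\mu$ or $g_J^\mu$ by arbitrary integers. The result is a polynomial in $\theta_1,\dots,\theta_m$ applied to some $f_J^{\mu'}$ or $g_J^{\mu'}$. By (\ref{eq:contig}), it is a linear combination of these series with coefficients independent of $x$ and $J$. So Theorem \ref{th:FC} evaluates the period relation for every pair of contiguous parameters.

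For $p=m=2$, the coefficient of $t_1t_2/t_0^3$ in $1/L$, in the basis with exponents $0,1$ for $t_1,t_2$, is $2/R(x)$. The case $\nu=\mu+(-3,1,1)$ is the second relation of \cite[Corollary 6.1]{GM}.
\end{remark}

\end{document}
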